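\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\centerline{\Large A Note on Kadison's Similarity Problem}
\vspace{0.2cm}
\centerline{\Large inside a von Neumann Algebra}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

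\noindent\textbf{Abstract: } We determine the von Neumann algebras $\M$ in which every bounded homomorphism from a C$^*$-algebra is similar to a $*$-homomorphism by an invertible element of $\M$. They are the direct sums of a finite algebra and an injective algebra. More precisely, let $\A$ be a separable unital C$^*$-algebra which is exact or is a group C$^*$-algebra. Then all bounded homomorphisms $\A\to\M$ have this property if and only if $\A$ is nuclear or $\M$ is such a direct sum. The same class of von Neumann algebras is characterized by the innerness of derivations from subalgebras, and by a distance formula for relative commutants.

\vspace{0.2cm}

\section{Introduction}

In 1955 R. Kadison \cite{Kad} asked whether a bounded unital homomorphism $\pi$ from a C$^*$-algebra $\A$ into $\B(\Hi)$ is always similar to a $*$-homomorphism. U. Haagerup \cite{H83} showed that $\pi$ is similar to a $*$-homomorphism exactly when it is completely bounded. The question was then answered for many classes of algebras. For instance, W. Li and J. Shen \cite{LS} showed that the approximately divisible C$^*$-algebras of \cite{BKR} have similarity degree at most $5$. A positive answer for all C$^*$-algebras is given in a recent preprint of OpenAI \cite{OA}.

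These theorems do not say where the similarity lies. Suppose that $\pi$ takes its values in a von Neumann algebra $\M$. Can the similarity be chosen in $\M$? This is the generalized form of Kadison's problem considered by J. Fang, C. Jiang, L. Wang and Y. Wang \cite{FJWW}. The following results are known.
\begin{enumerate}
\item The answer is yes if $\M$ is finite (F.-H. Vasilescu and L. Zsid\'o \cite{VZ}).
\item The answer is yes if $\M$ is injective. This follows from \cite{OA} by applying a conditional expectation.
\item For a fixed $\A$, the answer is yes for all $\M$ if and only if $\A$ is nuclear (G. Pisier \cite{P07}).
\item The answer can be no even if $\pi$ is completely bounded, $\A$ has the lifting property and $\M$ is QWEP (G. Pisier \cite{P26}).
\end{enumerate}
A criterion for an individual homomorphism, in terms of the mb-norm, is given in \cite{P26} and \cite{PR}.

In (3) and (4) the algebra $\M$ is chosen to suit the counterexample. One motivation of this paper is to decide the problem when $\M$ is given in advance. We show that (1) and (2) account for all positive cases (see Corollary 5.1).

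\vspace{0.2cm}

\noindent\textbf{Theorem: } For a von Neumann algebra $\M$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every bounded homomorphism from a C$^*$-algebra into $\M$ is similar in $\M$ to a $*$-homomorphism.
\item[(ii)] Every derivation from a C$^*$-subalgebra of $\M$ into $\M$ is implemented by an element of $\M$.
\item[(iii)] There is a constant $C$ such that, for all $x\in\M$ and all von Neumann subalgebras $\N\subseteq\M$,
$$\dist(x,\N'\cap\M)\le C\sup\{\|xa-ax\|:a\in\N,\ \|a\|\le1\}.$$
\item[(iv)] $\M$ is the direct sum of a finite algebra and an injective algebra.
\end{enumerate}

\vspace{0.2cm}

In particular, each of (i)--(iii) characterizes injectivity among properly infinite algebras. Our main result allows both algebras to be prescribed (see Theorem 5.1).

\vspace{0.2cm}

\noindent\textbf{Theorem: } Let $\A$ be a separable unital C$^*$-algebra and $\M$ a von Neumann algebra. Assume that $\A$ is exact, or that $\A$ is the full or reduced C$^*$-algebra of a group, or that $\M$ has a weakly dense exact C$^*$-subalgebra. Then every bounded homomorphism $\A\to\M$ is similar in $\M$ to a $*$-homomorphism if and only if $\A$ is nuclear or $\M$ is the direct sum of a finite algebra and an injective algebra.

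\vspace{0.2cm}

The counterexamples are completely bounded. Thus approximate divisibility, which solves Kadison's problem in $\B(\Hi)$, does not solve it inside $\M$: the tensor product of $C_r^*(\mathbb F_2)$ with a UHF algebra is a counterexample in every non-injective factor of type II$_\infty$ or III. We also sharpen (3), since the single algebra $L(\mathbb F_2)\vt\B(\ell^2)$ detects nuclearity of all separable unital C$^*$-algebras. We do not settle the problem for an arbitrary pair $(\A,\M)$; see Remark 5.1. The preprint \cite{OA} is used only for the positive statements about injective $\M$.

Our derivations come from splitting a tuple of operators into a row and a column. This idea goes back to M. Bo\.zejko and G. Fendler \cite{BF} for groups and to G. Pisier \cite{P95,P07} for operator algebras. Non-injectivity alone gives a splitting of a $d$-tuple of size $o(\sqrt d)$, and two such estimates are too weak to produce a derivation. We improve one of them to $O(1)$ by tensoring with almost free partitions of unity. This step resembles the zig-zag product \cite{RVW}. We also recall a device of the same kind, with random rank one projections, from recent work of OpenAI on Dixmier's problem; no result of that work is used.

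There are four further sections. Section 2 fixes notation and lists the results we quote. The row and column estimates are proved in section 3. They are converted into non-inner derivations in section 4, and section 5 treats the similarity problem.

\section{Notation and preliminaries}

Homomorphisms are not assumed to be unital. A homomorphism $\pi:\A\to\M$ is \emph{similar in $\M$ to a $*$-homomorphism} if $S\pi(\cdot)S^{-1}$ is a $*$-homomorphism for some invertible $S\in\M$.

For a von Neumann algebra $\N$ put $\N^s=\N\vt\B(\ell^2)$. If $\N$ is properly infinite, then $\N^s\cong\N$. For a functional $\psi$ on $\N$ and $a\in\N$, let $[a,\psi]$ be the functional $x\mapsto\psi(xa)-\psi(ax)$. The normalized trace of $M_k(\mathbb C)$ is denoted by $\tr$.

\begin{definition}
For a tuple $a=(a_1,\ldots,a_d)$ in $\B(\Hi)$, let
$$\|a\|_r=\Big\|\sum_ja_ja_j^*\Big\|^{1/2},\qquad \|a\|_c=\Big\|\sum_ja_j^*a_j\Big\|^{1/2},$$
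$$\|a\|_+=\inf\big\{\max(\|y\|_r,\|z\|_c):\ a_j=y_j+z_j,\ \ y_j,z_j\in\B(\Hi)\big\}.$$
\end{definition}

It is important that $y_j$ and $z_j$ range over all of $\B(\Hi)$, even when the $a_j$ lie in a smaller algebra.

\begin{lemma}\label{plus}
The norm $\|\cdot\|_+$ has the following properties.
\begin{enumerate}
\item If $\theta:\operatorname{span}\{a_j\}\to\B(\K)$ is completely contractive, then $\|(\theta(a_j))_j\|_+\le\|a\|_+$. In particular, $\|a\|_+$ does not depend on the faithful representation of $C^*(a_1,\ldots,a_d)$.
\item $\|\sum_j\lambda_ja_j\|\le2\|a\|_+$ whenever $\sum_j|\lambda_j|^2\le1$.
\item $\|a\|_+\le\|\sum_ja_j\otimes\overline{a_j}\|_{\min}^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $\theta$ to a complete contraction on $\B(\Hi)$ and apply it to $y$ and $z$. Part (2) is the Cauchy--Schwarz inequality. If $\dim\Hi<\infty$, the right side of (3) is the complex interpolation norm, with parameter $1/2$, between $\|\cdot\|_r$ and $\|\cdot\|_c$ \cite{POH}. The Poisson formula on the strip then gives the required decomposition. In general, compress to finite-dimensional subspaces and take weak$^*$ limits.
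\end{proof}

The next proposition collects the deeper results that the construction needs.

\begin{proposition}\label{facts}
\hfill
\begin{enumerate}
\item {\rm(\cite[Lemma 2.2]{H85})} If a finite von Neumann algebra $\mathcal P$ is not injective, there are a nonzero central projection $e$ and unitaries $v_1,\ldots,v_n$ of $e\mathcal P$ with $\|\sum_iv_i\otimes\overline{v_i}\|_{\min}<n$.
\item {\rm(\cite{Tak})} The crossed product $\mathcal C$ of $\N$ by a modular automorphism group is semifinite. It is the fixed point algebra of an action of $\mathbb R$ on $\N\vt\B(L^2(\mathbb R))$, and $\N$ is the fixed point algebra of an action of $\mathbb R$ on $\mathcal C$.
\item {\rm(Kirchberg; see \cite[Chapters 3 and 9]{BO})} Exactness passes to quotients. Let $\mathcal E\subseteq\B(\Hi)$ be a unital exact C$^*$-algebra. The inclusion is a point-norm limit of maps $\Psi\Phi$, where $\Phi:\mathcal E\to M_l(\mathbb C)$ and $\Psi:M_l(\mathbb C)\to\B(\Hi)$ are unital completely positive. The inclusion of a finite-dimensional operator system in $\mathcal E^{**}$ is a point-ultraweak limit of completely positive contractions into $\mathcal E$.
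\item {\rm(\cite{CM})} Let $f_1,\ldots,f_s\in M_{sk}(\mathbb C)$ be projections of equal rank with sum $1$, and let $U_1,\ldots,U_d$ be independent Haar unitaries. As $k\to\infty$, the family $(U_jf_aU_j^*)_{j,a}$ almost surely converges strongly to the family of minimal projections of the $d$ free factors in $C_r^*(\mathbb Z_s*\cdots*\mathbb Z_s)$. That is, the norms and the traces of all polynomials converge.
\end{enumerate}
\end{proposition}

In (4) the norms of polynomials with coefficients in a fixed finite-dimensional C$^*$-algebra converge as well, because an injective $*$-homomorphism is completely isometric.

\section{Row and column decompositions in non-injective algebras}

In this section we measure how well almost central tuples of a von Neumann algebra can be split into a row and a column.

\begin{definition}
Let $\delta>0$. A tuple $a=(a_1,\ldots,a_d)$ of contractions in a von Neumann algebra is \emph{$\delta$-central} if there is a normal state $\psi$ with
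$$\|[a_j,\psi]\|<\delta\quad\mbox{and}\quad\psi(a_j^*a_j)>1-\delta\qquad(1\le j\le d).$$
Let $\kappa_d(\N)$ be the infimum of the numbers $\alpha$ such that, for every $\delta>0$, the algebra $\N^s$ contains a $\delta$-central $d$-tuple $a$ with $\|a\|_+<\alpha$.
\end{definition}

Clearly $\kappa_d(\N)=\kappa_d(\N^s)\le\sqrt d$.

\subsection{An estimate for all non-injective algebras}

\begin{lemma}\label{gap}
If $\N$ is not injective, then $\liminf_{d\to\infty}\kappa_d(\N)/\sqrt d=0$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subseteq\N^s$ be as in Proposition \ref{facts}(2), with faithful normal semifinite trace $\tau$. Averaging with an invariant mean on $\mathbb R$ gives conditional expectations $E:\N^s\to\mathcal C$ and $\mathcal C\to\N$, which need not be normal. By the second one, $\mathcal C$ is not injective. Hence some corner of $\mathcal C$ of finite trace is not injective. By Proposition \ref{facts}(1), there are a projection $e\in\mathcal C$ with $0<\tau(e)<\infty$ and unitaries $v_1,\ldots,v_n$ of $e\mathcal Ce$ such that
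$$\Big\|\sum_iv_i\otimes\overline{v_i}\Big\|_{\min}=\rho n,\qquad\rho<1.$$
Let $d=n^m$, and let $u=(u_1,\ldots,u_d)$ list the products $v_{i_1}\cdots v_{i_m}$. Since $\sum_ju_j\otimes\overline{u_j}=(\sum_iv_i\otimes\overline{v_i})^m$, Lemma \ref{plus}(3) gives $\|u\|_+^2\le\rho^md$.

The state $\omega(x)=\tau(eE(x)e)/\tau(e)$ on $\N^s$ satisfies $[u_j,\omega]=0$ and $\omega(u_j^*u_j)=1$. Choose normal states $\psi_\iota$ converging to $\omega$ in the weak$^*$ topology. Then $[u_j,\psi_\iota]\to0$ weakly in the predual. Taking convex combinations, we see that $u$ is $\delta$-central for every $\delta>0$. Thus $\kappa_d(\N)\le\rho^{m/2}\sqrt d$.
\end{proof}

\subsection{A uniform estimate for exact algebras and group algebras}

We first show that the two parts of a decomposition can be taken to have bounded entries.

\begin{lemma}\label{trunc}
Let $u=y+z$ be a contraction in a unital C$^*$-algebra. Then $u=y'+z'$, where
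$$\|y'\|,\|z'\|\le\tfrac32,\qquad y'y'^*\le4yy^*,\qquad z'^*z'\le4z^*z.$$
\end{lemma}

\begin{proof}
Put $F=yy^*(1+yy^*)^{-1}$ and $G=z^*z(1+z^*z)^{-1}$, and let
$$y'=Fu+(1-F)y(1-G),\qquad z'=(1-F)uG+(1-F)z(1-G).$$
Then $y'+z'=u$. The norm bounds follow from $\|(1-F)y\|\le1/2$ and $\|z(1-G)\|\le1/2$. Moreover,
$$y'y'^*\le2F^2+2(1-F)yy^*(1-F)\le4yy^*,$$
$$z'^*z'\le2G^2+2(1-G)z^*z(1-G)\le4z^*z.\qedhere$$
\end{proof}

\begin{lemma}\label{frame}
Let $c_1,\ldots,c_s$ and $c_1',\ldots,c_s'$ be positive elements of norm at most $9/4$ in a finite-dimensional C$^*$-algebra. Suppose that $\|\sum_ac_a\|\le s/d$ and $\|\sum_ac_a'\|\le s/d$. Then there are projections $e_{ja}$ $(1\le j\le d,\ 1\le a\le s)$ in some matrix algebra such that $\sum_ae_{ja}=1$, $\tr(e_{ja})=1/s$, and
$$\Big\|\sum_{j,a}c_a\otimes e_{ja}\Big\|\le9,\qquad\Big\|\sum_{j,a}c_a'\otimes e_{ja}\Big\|\le9.$$
\end{lemma}

\begin{proof}
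Let $G=G_1*\cdots*G_d$ with $G_j=\mathbb Z_s$, and let $p_{j1},\ldots,p_{js}$ be the minimal projections of $C_r^*(G_j)\subseteq\B(\ell^2(G))$. Put $Z_j=\sum_ac_a\otimes p_{ja}$. By Proposition \ref{facts}(4), it suffices to show that $\|\sum_jZ_j\|<9$; the same argument then applies to $c'$.

Let $P_j$ be the projection onto the span of the reduced words whose first letter is in $G_j$. These projections are mutually orthogonal. For $g\in G_j\setminus\{1\}$ we have $(1-P_j)\lambda(g)(1-P_j)=0$, and hence
$$(1-P_j)Z_j(1-P_j)=\Big(\frac1s\sum_ac_a\Big)\otimes(1-P_j).$$
This operator has norm at most $1/d$. For a unit vector $\xi$ it follows that
\begin{align*}
\Big(\sum_j\|Z_j^{1/2}\xi\|^2\Big)^{1/2}
&\le\Big(\sum_j\|Z_j^{1/2}P_j\xi\|^2\Big)^{1/2}+\Big(\sum_j\|Z_j^{1/2}(1-P_j)\xi\|^2\Big)^{1/2}\\
&\le\tfrac32+1.
\end{align*}
Thus $\|\sum_jZ_j\|\le25/4$.
\end{proof}

The lemma will be used as follows. Suppose that $v_a=y_a+z_a$ for $1\le a\le s$, and that $c_a=y_ay_a^*$ and $c_a'=z_a^*z_a$ satisfy its hypotheses. Put $Y_j=\sum_ay_a\otimes e_{ja}$ and $Z_j=\sum_az_a\otimes e_{ja}$. For fixed $j$ the $e_{ja}$ are mutually orthogonal, so
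$$\sum_jY_jY_j^*=\sum_{j,a}c_a\otimes e_{ja},\qquad\sum_jZ_j^*Z_j=\sum_{j,a}c_a'\otimes e_{ja}.$$
Therefore
\begin{equation}\label{boost}
\Big\|\Big(\sum_av_a\otimes e_{ja}\Big)_{1\le j\le d}\Big\|_+\le3.
\end{equation}

\begin{theorem}\label{uniform}
Let $\N$ be a non-injective von Neumann algebra. Suppose that $\N$ has a weakly dense exact C$^*$-subalgebra, or that $\N=L(\Gamma)$ for a discrete group $\Gamma$. Then $\kappa_d(\N)\le4$ for all $d$.
\end{theorem}

\begin{proof}
Fix $d$ and $\delta>0$.

\textbf{The exact case.} By Lemma \ref{gap}, there are an integer $s$ and a $\delta$-central tuple $u=(u_1,\ldots,u_s)$ in $\N^s$ with $\|u\|_+<\frac12\sqrt{s/d}$. Let $\psi$ be the corresponding normal state. Tensoring the given subalgebra with the compact operators and adjoining a unit, we get a weakly dense unital exact C$^*$-subalgebra $\mathcal E\subseteq\N^s\subseteq\B(\Hi)$.

Regard $\N^s$ as a direct summand of $\mathcal E^{**}$. By Proposition \ref{facts}(3), there are complete contractions $\theta:\operatorname{span}\{u_a\}\to\mathcal E$ with $\theta(u_a)\to u_a$ ultraweakly in $\N^s$. After taking convex combinations, the convergence is in the $\sigma$-strong$^*$ topology. Hence, for a suitable $\theta$, the tuple $w_a=\theta(u_a)$ is $\delta$-central with respect to $\psi$. By Lemma \ref{plus}(1), $\|w\|_+<\frac12\sqrt{s/d}$.

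Next choose unital completely positive maps $\Phi:\mathcal E\to M_l(\mathbb C)$ and $\Psi:M_l(\mathbb C)\to\B(\Hi)$ with $\|\Psi\Phi(w_a)-w_a\|<1/\sqrt d$ for all $a$. The contractions $v_a=\Phi(w_a)$ satisfy $\|v\|_+<\frac12\sqrt{s/d}$. By Lemma \ref{trunc}, we can write $v_a=y_a+z_a$ in $M_l(\mathbb C)$ with
$$\|y_a\|,\|z_a\|\le\tfrac32,\qquad\|y\|_r,\|z\|_c\le\sqrt{s/d}.$$
Lemma \ref{frame} now gives projections $e_{ja}\in M_k(\mathbb C)$ for which (\ref{boost}) holds. Define contractions
$$b_j=\sum_aw_a\otimes e_{ja}\in\N^s\otimes M_k(\mathbb C)\cong\N^s\qquad(1\le j\le d).$$
Each $b_j$ is at distance less than $1/\sqrt d$ from $(\Psi\otimes\id)(\sum_av_a\otimes e_{ja})$. So $\|b\|_+<4$. Finally,
$$\|[b_j,\psi\otimes\tr]\|\le\frac1s\sum_a\|[w_a,\psi]\|<\delta,$$
$$(\psi\otimes\tr)(b_j^*b_j)=\frac1s\sum_a\psi(w_a^*w_a)>1-\delta.$$
Thus $b$ is $\delta$-central.

\textbf{The group case.} The group $\Gamma$ is not amenable. By Kesten's criterion \cite{Kes} and Fell's absorption principle, there are $h_1,\ldots,h_n\in\Gamma$ with $\|\sum_i\lambda(h_i)\otimes\overline{\lambda(h_i)}\|<n$. Passing to long products as in Lemma \ref{gap}, we find $g_1,\ldots,g_s\in\Gamma$ and a decomposition $\lambda(g_a)=y_a+z_a$ in $\B(\ell^2(\Gamma))$ with $\|y\|_r,\|z\|_c<\frac12\sqrt{s/d}$. Let
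$$F_a=\{h\in\Gamma:|\langle y_a\delta_h,\delta_{g_ah}\rangle|\ge\tfrac12\}.$$
If $g\in g_aF_a$, then $\|y_a^*\delta_g\|\ge1/2$. If $h\notin F_a$, then $\|z_a\delta_h\|\ge1/2$. Consequently,
$$\sum_a1_{g_aF_a}\le4\|y\|_r^2\le s/d,\qquad\sum_a1_{\Gamma\setminus F_a}\le4\|z\|_c^2\le s/d.$$
Use the decomposition $\lambda(g_a)=\lambda(g_a)1_{F_a}+\lambda(g_a)1_{\Gamma\setminus F_a}$. For it, $c_a=1_{g_aF_a}$ and $c_a'=1_{\Gamma\setminus F_a}$. These are finitely many commuting projections, so they generate a finite-dimensional algebra and Lemma \ref{frame} applies. By (\ref{boost}), the unitaries
$$b_j=\sum_a\lambda(g_a)\otimes e_{ja}\in L(\Gamma)\otimes M_k(\mathbb C)$$
satisfy $\|b\|_+\le3$. They commute with the trace of $L(\Gamma)\otimes M_k(\mathbb C)$. Hence $(b_j\otimes1)_j$ is $\delta$-central in $(L(\Gamma)\otimes M_k(\mathbb C))^s\cong\N^s$.
\end{proof}

\section{Derivations into a non-injective algebra}

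In this section we pair a tuple in $\M$ with a tuple in a commutant. The result is an operator that is close to the commutant in $\B(\Hi\otimes\K)$ but far from the relative commutant.

\begin{lemma}\label{pair}
Let $\M\subseteq\B(\Hi)$ and $\Q\subseteq\B(\K)$ be properly infinite von Neumann algebras, and let $\alpha>\kappa_d(\M)$ and $\beta>\kappa_d(\Q)$. Then there is $X\in\M\vt\B(\K)$ with
$$\dist(X,\B(\Hi)\vt\Q)\le2\alpha\beta,\qquad\dist(X,\M\vt\Q)\ge\frac{\sqrt d}3-2\alpha\beta.$$
\end{lemma}

\begin{proof}
Let $0<\delta<1$, to be chosen at the end. Take $\delta$-central $d$-tuples $x$ in $\M$ and $b$ in $\Q$, with normal states $\psi_1$ and $\psi_2$, and decompositions
$$x_j=x_j'+x_j''\ \mbox{ in }\B(\Hi),\qquad b_j=b_j'+b_j''\ \mbox{ in }\B(\K),$$
such that $\|x'\|_r,\|x''\|_c<\alpha$ and $\|b'\|_r,\|b''\|_c<\beta$. Extend $\psi_2$ to a normal state of $\B(\K)$, and let $\omega=\psi_1\otimes\psi_2$. Put
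$$t=\sum_jx_j\otimes b_j,\qquad X=\sum_jx_j\otimes b_j',\qquad D=\omega(t^*t),\qquad D'=\omega(tt^*).$$
When the $x_j$ are multiplied by random signs, the average of $D$ is $\sum_j\psi_1(x_j^*x_j)\psi_2(b_j^*b_j)$. So we may assume that $D\ge d(1-\delta)^2$.

For the first estimate, observe that
$$X-\sum_jx_j'\otimes b_j=\sum_j(1\otimes b_j')(x_j''\otimes1)-\sum_j(x_j'\otimes1)(1\otimes b_j'').$$
Each sum on the right is a row times a column, and has norm at most $\alpha\beta$.

For the second estimate, consider the positive matrices $[\psi_1(x_i^*x_j)]$ and $[\psi_1(x_ix_j^*)]$. By Lemma \ref{plus}(2), they have norm at most $4\alpha^2$. The positive matrices $[\psi_2(b_i''^*b_j'')]$ and $[\psi_2(b_i'b_j'^*)]$ have unnormalized trace at most $\beta^2$. Since $t-X=\sum_jx_j\otimes b_j''$, it follows that
\begin{equation}\label{small}
\omega\big((t-X)^*(t-X)\big)\le4\alpha^2\beta^2,\qquad\omega(XX^*)\le4\alpha^2\beta^2.
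\end{equation}
Define a functional on $\M\vt\B(\K)$ by
$$f(T)=\omega(t^*T)-\omega(Tt^*).$$
By the Cauchy--Schwarz inequality and (\ref{small}),
\begin{equation}\label{big}
\|f\|\le\sqrt D+\sqrt{D'},\qquad|f(X)|\ge D-2\alpha\beta\big(\sqrt D+\sqrt{D'}\big).
\end{equation}
On the other hand, $\|[x_j\otimes b_j,\omega]\|\le2\delta$ on $\M\vt\Q$. So the restriction of $f$ to $\M\vt\Q$ has norm at most $2d\delta$. In particular, $|D-D'|=|f(t)|\le2d^2\delta$.

Since $\|X\|\le d\beta$, in computing $\dist(X,\M\vt\Q)$ we need only consider $Y\in\M\vt\Q$ with $\|Y\|\le2d\beta$. For such $Y$, (\ref{big}) gives
$$\|X-Y\|\ge\frac{D-4d^2\beta\delta}{\sqrt D+\sqrt{D'}}-2\alpha\beta.$$
As $\delta\to0$, the lower limit of the fraction is at least $\sqrt d/2$. It remains to take $\delta$ small enough.
\end{proof}

\begin{theorem}\label{deriv}
Let $\M$ be a properly infinite von Neumann algebra, and let $\N$ be a von Neumann algebra on a separable Hilbert space $\K$. Suppose that neither is injective, and that
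$$\sup_d\kappa_d(\M)<\infty\qquad\mbox{or}\qquad\sup_d\kappa_d(\N')<\infty.$$
Then there is a normal unital embedding $\N\subseteq\M$ with the following properties.
\begin{enumerate}
\item There are $X_n\in\M$ such that the derivations $a\mapsto X_na-aX_n$ of $\N$ have cb-norm at most $2$, while $\dist(X_n,\N'\cap\M)\ge n$.
\item There is a normal completely bounded derivation $\Delta:\N\to\M$ that is not implemented by any element of $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\K$ by $\K\otimes\ell^2$ replaces $\N'$ by $(\N')^s$ and does not change $\kappa_d(\N')$. So we may assume that $\Q=\N'$ is properly infinite and that $\K\cong\K\otimes\ell^2$ as an $\N$-module. We have $\M\cong\M\vt\B(\K)$, and we use the embedding $a\mapsto1\otimes a$. The relative commutant of $\N$ is then $\M\vt\Q$.

The algebra $\Q$ is not injective, since $\N$ is not. By the hypothesis and Lemma \ref{gap},
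$$\liminf_{d\to\infty}\frac{\kappa_d(\M)\kappa_d(\Q)}{\sqrt d}=0.$$
Let $\M$ act on $\Hi$. After rescaling, Lemma \ref{pair} gives $X_n\in\M\vt\B(\K)$ with
$$\dist(X_n,\B(\Hi)\vt\Q)<1,\qquad\dist(X_n,\M\vt\Q)\ge n.$$
The algebra $\B(\Hi)\vt\Q$ commutes with $1\otimes\N$. Hence $\Delta_n(a)=[X_n,1\otimes a]$ has cb-norm at most $2$. This proves (1).

Let $\Delta=\bigoplus_n\Delta_n$. This is a normal completely bounded derivation of $\N=1\otimes\N\otimes1$ into $\M\vt\B(\K)\vt\B(\ell^2)$, and this inclusion is isomorphic to the previous one. Suppose that $\Delta$ is implemented by $T\in\M\vt\B(\K)\vt\B(\ell^2)$. The $n$-th diagonal entry $T_n\in\M\vt\B(\K)$ of $T$ then implements $\Delta_n$. So $X_n-T_n\in\M\vt\Q$, and $\|T\|\ge\|T_n\|\ge n$ for every $n$. This contradiction proves (2).
\end{proof}

\section{Similarity inside a von Neumann algebra}

We begin with the known positive cases.

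\begin{lemma}\label{positive}
Let $\pi:\A\to\M$ be a bounded homomorphism from a C$^*$-algebra into a von Neumann algebra. If $\A$ is nuclear, or if $\M$ is the direct sum of a finite algebra and an injective algebra, then $\pi$ is similar in $\M$ to a $*$-homomorphism.
\end{lemma}

\begin{proof}
After adjoining a unit to $\A$, we may assume that $\pi$ is unital. If $\A$ is nuclear, the similarity can be chosen in the von Neumann algebra generated by $\pi(\A)$, by \cite{P07}.

In the other case we treat the two summands separately. By \cite{VZ}, a bounded group of invertible elements in a finite von Neumann algebra is conjugate, in that algebra, to a group of unitaries. Applied to the image of the unitary group of $\A$, this settles the finite case.

Let $\M\subseteq\B(\Hi)$ be injective, with conditional expectation $E:\B(\Hi)\to\M$. By \cite{OA}, every bounded unital homomorphism of a C$^*$-algebra into $\B(\Hi)$ is similar to a $*$-homomorphism. (If $\pi$ is completely bounded, \cite{H83} suffices.) So there is a positive invertible $h\in\B(\Hi)$ with $h\pi(a^*)=\pi(a)^*h$ for all $a$. The positive invertible element $E(h)$ satisfies the same equations, and we take $S=E(h)^{1/2}$.
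\end{proof}

The following standard lemma relates derivations to homomorphisms.

\begin{lemma}\label{triangle}
Let $\rho:\A\to\M$ be a $*$-homomorphism, and let $\Delta:\A\to\M$ be a linear map with $\Delta(ab)=\Delta(a)\rho(b)+\rho(a)\Delta(b)$. Suppose that
$$\sigma=\begin{pmatrix}\rho&\Delta\\0&\rho\end{pmatrix}$$
is similar in $M_2(\M)$ to a $*$-homomorphism. Then there is $T\in\M$ with $\Delta(a)=\rho(a)T-T\rho(a)$ for all $a\in\A$.
\end{lemma}

\begin{proof}
Let $S\sigma(\cdot)S^{-1}$ be a $*$-homomorphism, and let $e=1\oplus0$. The range of $e$ is invariant under $\sigma(\A)$. So the range projection $p\in M_2(\M)$ of $Se$ commutes with $S\sigma(\A)S^{-1}$. The idempotent $S^{-1}pS\in M_2(\M)$ commutes with $\sigma(\A)$ and has the same range as $e$. It therefore has the form $\left(\begin{smallmatrix}1&T\\0&0\end{smallmatrix}\right)$, and the commutation relation reads $\Delta(a)+T\rho(a)=\rho(a)T$.
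\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\A$ be a separable unital C$^*$-algebra and $\M$ a von Neumann algebra. Assume one of the following:
\begin{enumerate}
\item[(a)] $\A$ is exact;
\item[(b)] $\A=C_r^*(\Gamma)$ or $\A=C^*(\Gamma)$ for a countable group $\Gamma$;
\item[(c)] $\M$ has a weakly dense exact C$^*$-subalgebra;
\item[(d)] $\M=L(\Gamma)\vt\B(\ell^2)$ for a discrete group $\Gamma$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item Every bounded homomorphism $\A\to\M$ is similar in $\M$ to a $*$-homomorphism.
\item Every completely bounded homomorphism $\A\to\M$ is similar in $\M$ to a $*$-homomorphism.
\item $\A$ is nuclear, or $\M$ is the direct sum of a finite algebra and an injective algebra.
\end{enumerate}
If $\M$ is properly infinite and (3) fails, then for each $\varepsilon>0$ there is a unital counterexample to (2) of cb-norm less than $1+\varepsilon$.
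\end{theorem}

\begin{proof}
Lemma \ref{positive} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Suppose that (3) fails. Let $z$ be the central projection for which $z\M$ is properly infinite and $(1-z)\M$ is finite. Then $z\M$ is not injective. A counterexample in $z\M$ is also a counterexample in $\M$, since a similarity $S\in\M$ can be replaced by $zS$. Hypothesis (c) passes to $z\M$. So we may assume that $\M$ is properly infinite.

We choose a unital representation $\pi$ of $\A$ on a separable Hilbert space such that $\N=\pi(\A)''$ is not injective. In case (b) the group is not amenable, and we take the regular representation. In the other cases, $\A^{**}$ is not injective because $\A$ is not nuclear (see \cite{BO}). Hence some cyclic representation of $\A$ generates a non-injective von Neumann algebra. This algebra has separable predual, and we put it in standard form, with conjugation $J$.

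In case (a), the algebra $\N'=J\N J$ has the weakly dense exact subalgebra $J\pi(\A)J$. In case (b), $\N'\cong L(\Gamma)$. In both cases $\kappa_d(\N')\le4$ for all $d$, by Theorem \ref{uniform}. In cases (c) and (d) the same theorem gives $\kappa_d(\M)\le4$ for all $d$.

Theorem \ref{deriv} now provides a unital embedding $\N\subseteq\M$ and a normal completely bounded derivation $\Delta:\N\to\M$ that no element of $\M$ implements. By normality, no element of $\M$ implements the restriction of $\Delta$ to $\pi(\A)$. For $\eta>0$ define
$$\sigma(a)=\begin{pmatrix}\pi(a)&\eta\Delta(\pi(a))\\0&\pi(a)\end{pmatrix}\in M_2(\M)\cong\M.$$
This is a unital homomorphism with $\|\sigma\|_{cb}\le1+\eta\|\Delta\|_{cb}$. By Lemma \ref{triangle}, it is not similar in $M_2(\M)$ to a $*$-homomorphism.
\end{proof}

The classification of the algebras $\M$ needs no additional hypothesis.

\begin{corollary}\label{class}
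For an arbitrary von Neumann algebra $\M$, the conditions (i)--(iv) in the introduction are equivalent.
\end{corollary}

\begin{proof}
Assume (iv). Lemma \ref{positive} gives (i). A derivation from a C$^*$-subalgebra into $\M$ is bounded \cite{Rin}, and $M_2(\M)$ also satisfies (iv). So Lemmas \ref{positive} and \ref{triangle} give (ii).

For (iii) we treat the two summands separately. If $\M$ is finite, the ultraweakly closed convex hull of $\{uxu^*:u\in\N\mbox{ unitary}\}$ meets $\N'\cap\M$, so $C=1$ works. If $\M\subseteq\B(\Hi)$ is injective, a conditional expectation onto $\M$ maps $\N'$ into $\N'\cap\M$. Hence $\dist(x,\N'\cap\M)=\dist(x,\N')$ for $x\in\M$. By the hyperreflexivity theorem of \cite{OA}, the last distance is at most a universal constant times $\sup\|(1-p)xp\|$, where $p$ ranges over the projections of $\N$. This gives (iii).

Now assume that (iv) fails. Theorem \ref{main} with $\A=C_r^*(\mathbb F_2)$ shows that (i) fails. Apply Theorems \ref{uniform} and \ref{deriv} to $\N=L(\mathbb F_2)$, acting on $\ell^2(\mathbb F_2)$, and to the properly infinite summand $z\M$. Part (2) of Theorem \ref{deriv} shows that (ii) fails. Part (1) shows that (iii) fails for the subalgebra $\N+\mathbb C(1-z)$.
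\end{proof}

Theorem \ref{main} also shows that one test algebra is enough on either side.

\begin{corollary}
\hfill
\begin{enumerate}
\item Let $\A$ be the tensor product of $C_r^*(\mathbb F_2)$ with an infinite-dimensional UHF algebra. A properly infinite von Neumann algebra $\M$ is injective if and only if every unital bounded homomorphism $\A\to\M$ is similar in $\M$ to a $*$-homomorphism.
\item Let $\Gamma$ be any non-amenable group and $\M=L(\Gamma)\vt\B(\ell^2)$. A separable unital C$^*$-algebra $\A$ is nuclear if and only if every unital bounded homomorphism $\A\to\M$ is similar in $\M$ to a $*$-homomorphism.
\end{enumerate}
\end{corollary}

The algebra in (1) is simple, exact and approximately divisible. By \cite{LS} it is singly generated and has similarity degree at most $5$. In particular, (1) does not depend on \cite{OA}.

\begin{remark}
The hypotheses (a)--(d) of Theorem \ref{main} enter only through Theorem \ref{uniform}. We do not know whether $\sup_d\kappa_d(\N)<\infty$ for every non-injective $\N$. If it is, then Theorem \ref{main} holds for all separable unital $\A$ and all $\M$.
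\end{remark}

\begin{thebibliography}{99}

\bibitem{BKR} B. Blackadar, A. Kumjian and M. R\o rdam, Approximately central matrix units and the structure of noncommutative tori, K-Theory 6 (1992), 267--284.

\bibitem{BF} M. Bo\.zejko and G. Fendler, Herz--Schur multipliers and uniformly bounded representations of discrete groups, Arch. Math. 57 (1991), 290--298.

\bibitem{BO} N. Brown and N. Ozawa, C$^*$-algebras and finite-dimensional approximations, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{CM} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{FJWW} J. Fang, C. Jiang, L. Wang and Y. Wang, Completely bounded representations into von Neumann algebras and Connes embedding problem, arXiv:2601.01733.

\bibitem{H83} U. Haagerup, Solution of the similarity problem for cyclic representations of C$^*$-algebras, Ann. of Math. 118 (1983), 215--240.

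\bibitem{H85} U. Haagerup, Injectivity and decomposition of completely bounded maps, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{Kad} R. Kadison, On the orthogonalization of operator representations, Amer. J. Math. 77 (1955), 600--620.

\bibitem{Kes} H. Kesten, Full Banach mean values on countable groups, Math. Scand. 7 (1959), 146--156.

\bibitem{LS} W. Li and J. Shen, A note on approximately divisible C$^*$-algebras, arXiv preprint, April 2008.

\bibitem{OA} OpenAI, Kadison's similarity theorem through uniform derivation estimates, preprint, September 2026, github.com/openai/math.

\bibitem{P95} G. Pisier, Projections from a von Neumann algebra onto a subalgebra, Bull. Soc. Math. France 123 (1995), 139--153.

\bibitem{POH} G. Pisier, The operator Hilbert space OH, complex interpolation and tensor norms, Mem. Amer. Math. Soc. 122 (1996), no. 585.

\bibitem{P07} G. Pisier, Simultaneous similarity, bounded generation and amenability, Tohoku Math. J. 59 (2007), 79--99.

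\bibitem{P26} G. Pisier, A note on strong similarity and the Connes embedding problem, arXiv:2601.10654.

\bibitem{PR} G. Pisier and J. Roydor, Operator space theory from the maximal viewpoint, arXiv:2610.21929.

\bibitem{RVW} O. Reingold, S. Vadhan and A. Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, Ann. of Math. 155 (2002), 157--187.

\bibitem{Rin} J. Ringrose, Automatic continuity of derivations of operator algebras, J. London Math. Soc. 5 (1972), 432--438.

\bibitem{Tak} M. Takesaki, Theory of operator algebras II, Springer, 2003.

\bibitem{VZ} F.-H. Vasilescu and L. Zsid\'o, Uniformly bounded groups in finite W$^*$-algebras, Acta Sci. Math. (Szeged) 36 (1974), 189--192.

\end{thebibliography}

\end{document}
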